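\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\def\UN{\mathrm{U}}
\def\SO{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries Dimension-free Chebyshev--Markov--Stieltjes bounds\\ for unitary and spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

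\begin{abstract}
We show that designs on the unitary and orthogonal groups, and on their homogeneous spaces, reproduce the distribution of every polynomial statistic with an error that does not grow with the dimension. For a $t$-design and a polynomial of degree $d$, the Kolmogorov distance to the Haar law is $O(d\log(2d)/\sqrt t)$. For any semialgebraic set described by polynomials whose degrees sum to $D$, the discrepancy is $O(D\log^2(2t)/\sqrt t)$. Both bounds are optimal up to the logarithmic factors and extend to approximate designs. As applications, we treat arbitrary Boolean functions of Gaussian polynomial threshold functions, and we determine, up to logarithms, the order of a design needed to fool quantum query algorithms with postselection.
\end{abstract}

\section{Introduction}

Let $\mu$ be the Haar measure on the unitary group $\UN(N)$. A probability measure $\nu$ on $\UN(N)$ is a unitary $t$-design if it gives the same integral as $\mu$ to every monomial of degree $t$ in the entries of $U$ and of degree $t$ in their conjugates \cite{DCEL}. Spherical designs \cite{DGS} are the classical model for this notion. Designs serve as substitutes for Haar unitaries because good approximations to them can be generated by small quantum circuits \cite{BHH,SMLBH}.

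Let $p$ be a real polynomial of degree $d$ in the entries of $U$ and their conjugates, unchanged by a global phase. Output probabilities, purities and out-of-time-order correlators are examples. The first $\lfloor 2t/d\rfloor$ moments of $p$ are the same under $\nu$ and $\mu$, and one would like to conclude that the two laws of $p$ are close. Since $N$ is exponential in the number of qubits, the estimate should be uniform in $N$. On the real line, the passage from moments to distribution functions is made by the Chebyshev--Markov--Stieltjes inequalities \cite{Szego}. Here the moments of $p$ alone are not enough. For instance, $N^3|U_{11}U_{22}U_{33}|^2$ converges in law to a product of three independent exponential variables, which is not determined by its moments \cite{Berg}.

Several partial answers are available. Low \cite{Low} transferred tail bounds for polynomials from $\mu$ to designs. Hung \cite{Hung} recently obtained distributional convergence for output probabilities, together with a lower bound in Kolmogorov distance. For spherical designs in a fixed dimension, the discrepancy of caps was estimated by Grabner and Tichy \cite{GT}. To our knowledge, no dimension-free bound for the law of a general polynomial under a unitary design has been proved.

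The Gaussian counterpart of the question is the problem of fooling polynomial threshold functions by bounded independence. Kane \cite{Kane} proved a dimension-free bound for every degree and conjectured that $O(d^2/\varepsilon^2)$-wise independence suffices for an error $\varepsilon$. Diakonikolas and Kane \cite{DK} have just proved this up to logarithmic factors. Their theorem passes to complex projective designs by homogenizing $p$ and adding a random radius. This reduction is not available on the group, since the unitary factor of a Gaussian matrix is not a polynomial in its entries.

The aim of this paper is to solve the problem on the group. We prove that every unitary $t$-design and every $p$ as above satisfy
\begin{equation}\label{eq:introA}
\sup_{v\in\RR}\big|\nu(p\le v)-\mu(p\le v)\big|\le C\,\frac{d\log(2d)}{\sqrt t}
\end{equation}
with an absolute constant $C$. We then go beyond a single inequality. If $p_1,\ldots,p_m$ are such polynomials, with degrees summing to $D$, and $S$ is \emph{any} Boolean combination of sign conditions on them, then
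\begin{equation}\label{eq:introB}
|\nu(S)-\mu(S)|\le C\,\frac{D\log^2(2t)}{\sqrt t}.
\end{equation}
Thus the vector of signs is reproduced in total variation, although it may take exponentially many values. Deducing this from \eqref{eq:introA} by expanding $\one_S$ in parities would cost a factor as large as $2^{m/2}$. The same bounds hold on $\SO(N)$ and on homogeneous spaces of both groups, and a relative error $\eta$ in the design adds only $C\eta$. Apart from the logarithms, neither bound can be improved. We do not know whether the factor $\log(2d)$ is needed; in the Gaussian case this is what remains of Kane's conjecture.

\medskip
The paper is organized as follows. Section \ref{sec:groups} contains the geometric input: a lower bound for Laplace eigenvalues, an estimate for the iterated gradients of a polynomial obtained from random closed geodesics, and a doubling inequality. All three are uniform in $N$. In Section \ref{sec:wave} we smooth indicator functions into polynomials and prove a dimension-free inequality of Marcinkiewicz--Zygmund type. Section \ref{sec:abstract} gives an abstract discrepancy bound. It is applied in Sections \ref{sec:one} and \ref{sec:several} to prove \eqref{eq:introA} and \eqref{eq:introB}, and Section \ref{sec:lower} deals with lower bounds and postselection.

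\medskip
Our method owes much to \cite{DK}. The use of the wave equation, and the passage from first to higher derivatives in Proposition \ref{prop:freq}, come from that paper. Lemma \ref{lem:time}, Proposition \ref{prop:leak} and the summation in Theorem \ref{thm:abstract} carry out, in our setting, an argument sketched in its closing remark for the Gaussian measure. What we add is the geometry of Section \ref{sec:groups}, Proposition \ref{prop:MZ}, and the second round of smoothing that leads to \eqref{eq:introB}. The latter also gives a Gaussian result that is not contained in \cite{DK}, see Corollary \ref{cor:gauss}.

\section{Elements of analysis on compact matrix groups}\label{sec:groups}

\paragraph{Polynomials and designs.}
Throughout, $G$ is $\UN(N)$ with $N\ge2$ or $\SO(N)$ with $N\ge3$, and $\mu$ is its Haar measure. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\|\cdot\|_\nu$ for that of $L^2(\nu)$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

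Fix a closed subgroup $K\subset G$, containing the scalar matrices if $G=\UN(N)$. A function or set is called \emph{invariant} if it is invariant under right multiplication by $K$. A polynomial of degree at most $d$ is the restriction to $G$ of a real polynomial of total degree at most $d$ in the real and imaginary parts of the entries. The invariant ones form the space $\cP_d$.

Let $t\ge1$ be an integer and $0\le\eta\le1$. A Borel probability measure $\nu$ on $G$ is a \emph{$(t,\eta)$-design} if
\[
\Big|\int w^2\dd\nu-\int w^2\dd\mu\Big|\le\eta\int w^2\dd\mu\qquad\text{for all }w\in\cP_t .
\]
Only the image of $\nu$ on $G/K$ matters. For $w,w'\in\cP_t$ the definition and polarization give
\begin{equation}\label{eq:design}
\|w\|_\nu\le\sqrt2\,\|w\|,\qquad \Big|\int ww'\dd(\nu-\mu)\Big|\le\eta\,\|w\|\,\|w'\|.
\end{equation}
Unitary $t$-designs, complex projective $t$-designs and spherical $2t$-designs are $(t,0)$-designs for the corresponding $K$. On $\UN(N)$, each $w\in\cP_t$ is a matrix coefficient of $U^{\otimes k}\otimes\overline U{}^{\otimes k}$ with $k=\lfloor t/2\rfloor$. Hence $\nu$ is a $(t,\eta)$-design if its twirl by this representation lies between $1-\eta$ and $1+\eta$ times the Haar twirl in the completely positive order. This is the relative error condition for strong designs \cite{SMLBH}.

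Our bounds are expressed through the number
\[
\tau=\begin{cases}t+t^2/N&\text{if }K=\SO(N-1)\subset\SO(N)\text{ or }K=\UN(1)\times\UN(N-1)\subset\UN(N),\\ t+t^2/N^2&\text{otherwise.}\end{cases}
\]
In the first case $G/K$ is the sphere or the complex projective space. Note that $\sqrt t\le\sqrt\tau\le2t$.

\paragraph{The Laplacian.}
Give the Lie algebra of $G$ the inner product $N\operatorname{Re}\tr(X^*Y)$ in the unitary case and $\frac N2\tr(X^\top Y)$ in the orthogonal case. Put $n=N$ and $E_j=ie_je_j^*$ in the first case, and $n=\lfloor N/2\rfloor$ and $E_j=e_{2j}e_{2j-1}^\top-e_{2j-1}e_{2j}^\top$ in the second. Every element of the Lie algebra can be written as
\begin{equation}\label{eq:torus}
X=V\Big(\sum_{j=1}^n\theta_jE_j\Big)V^{-1},\quad V\in G,\qquad\text{and then}\qquad|X|^2=N\sum_{j=1}^n\theta_j^2 .
\end{equation}
The geodesics of the resulting bi-invariant metric are the curves $r\mapsto Ue^{rX}$. We fix an orthonormal basis $(X_a)$ of left-invariant vector fields. The Laplacian is $L=-\sum_aX_a^2$.

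We use the following standard facts \cite{GW}. The matrix coefficients of the irreducible representation with highest weight $\lambda\in\ZZ^n$ are complex polynomials of degree at most $\sum_j|\lambda_j|$. On them, $L$ acts as multiplication by
\[
c(\lambda)=\frac1N\sum_{j=1}^n\lambda_j(\lambda_j+\rho_j),
\]
where $\rho_j=N+1-2j$ for $\UN(N)$ and $\rho_j=N-2j$ for $\SO(N)$. On the sphere only the weights $(k,0,\ldots,0)$ occur, and on the projective space only the weights $(k,0,\ldots,0,-k)$.

\begin{lemma}\label{lem:eigen}
A real invariant eigenfunction of $L$ with eigenvalue at most $\tau/32$ belongs to $\cP_{t/4}$.
\end{lemma}

\begin{proof}
Let $\lambda$ occur in its Peter--Weyl expansion and put $k=\sum_j|\lambda_j|$. In the unitary case, invariance under scalars gives $\sum_j\lambda_j=0$, so that
\[
\sum_j\lambda_j\rho_j=\frac12\sum_{i,j}|\lambda_i-\lambda_j|\ge\frac12\sum_i\Big|\sum_j(\lambda_i-\lambda_j)\Big|=\frac{Nk}2 .
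\]
In the orthogonal case, $\lambda_j\rho_j=|\lambda_j|\rho_j$ and both $|\lambda_j|$ and $\rho_j$ are non-increasing. Chebyshev's sum inequality gives $\sum_j\lambda_j\rho_j\ge k(N-n-1)\ge Nk/4$. Moreover $\sum_j\lambda_j^2\ge k^2/N$ always, and $\sum_j\lambda_j^2\ge k^2/2$ on the sphere and the projective space. Therefore $k>t/4$ implies $c(\lambda)>\tau/32$.
\end{proof}

\paragraph{Iterated gradients.}
Let $\nabla^jf$ be the array $(X_{a_1}\cdots X_{a_j}f)$ and let $|\nabla^jf|$ be its Euclidean norm. This norm does not depend on the basis, so it is invariant if $f$ is. The $X_a$ are skew-adjoint derivations that commute with $L$. Hence, for $f,g$ in the Sobolev space of order $j$,
\begin{equation}\label{eq:leibniz}
\|\nabla^jf\|=\|L^{j/2}f\|,\qquad|\nabla^j(fg)|\le\sum_{i=0}^j\binom ji|\nabla^if|\,|\nabla^{j-i}g| .
\end{equation}
For a non-constant polynomial $p$ define the \emph{local frequency}
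\[
\sigma_p(U)=\inf\big\{s>0:\ |\nabla^jp(U)|\le s^j|p(U)|\text{ for all }j\ge1\big\}.
\]
The sets $\{\sigma_p\le s\}$ are compact. Since $p$ is analytic and $G$ is connected, there is no point at which $\nabla^jp$ vanishes for all $j\ge1$. Thus $\sigma_p$ is bounded away from zero, $\sigma_p=\infty$ on $\{p=0\}$, and $|p|$ is bounded away from zero on each set $\{\sigma_p\le s\}$.

We estimate $\sigma_p$ along random closed geodesics, which take the place of the random ellipses used in Gaussian space. Let $H=V(\sum_j\epsilon_jE_j)V^{-1}$, where $V$ is Haar distributed and the $\epsilon_j$ are independent uniform signs, independent of $V$.

\begin{lemma}\label{lem:direction}
Let $A$ be in the Lie algebra, with $\tr A=0$. Then $\PP(|\langle H,A\rangle|\ge|A|/2)\ge10^{-3}$.
\end{lemma}

\begin{proof}
We have $\langle H,A\rangle=\sum_j\epsilon_jb_j$, where the $b_j=\langle VE_jV^{-1},A\rangle$ are identically distributed. We claim that
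\begin{equation}\label{eq:b}
n\,\EE b_1^2\ge|A|^2/2,\qquad\EE b_1^4\le81(\EE b_1^2)^2 .
\end{equation}
In the unitary case $b_1=Nz^*A'z$, where $A=iA'$ and $z$ is uniform on the complex unit sphere. As $\tr A'=0$, we get $\EE b_1^2=|A|^2/(N+1)$. For a standard complex Gaussian vector $g$, hypercontractivity gives $\EE(g^*A'g)^4\le81(\EE(g^*A'g)^2)^2$. The same holds for $z=g/|g|$, because $z$ is independent of $|g|$ and $\EE|g|^8\ge(\EE|g|^4)^2$.

In the orthogonal case $b_1=Nv^\top Au$, where $(u,v)$ is a uniform orthonormal pair. Since $Au\perp u$, the conditional second moment of $v^\top Au$ given $u$ is $|Au|^2/(N-1)$, and the conditional fourth moment is at most three times the square of this. Also $\EE|Au|^4\le3(\EE|Au|^2)^2$. Hence $\EE b_1^2=2|A|^2/(N-1)$ and $\EE b_1^4\le9(\EE b_1^2)^2$. This proves \eqref{eq:b}.

Now $\EE\langle H,A\rangle^2=n\EE b_1^2$ and $\EE\langle H,A\rangle^4\le3n^2\EE b_1^4\le243(n\EE b_1^2)^2$. The Paley--Zygmund inequality completes the proof.
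\end{proof}

\begin{proposition}\label{prop:freq}
There is an absolute constant $C_0\ge1$ such that $\mu(\sigma_p>s)\le C_0d/s$ for all non-constant $p\in\cP_d$ and all $s>0$.
\end{proposition}

\begin{proof}
We first recall an inequality of Boole type. If $P$ is a real trigonometric polynomial of degree at most $d$ and $\theta$ is uniform on $[0,2\pi]$, then
\begin{equation}\label{eq:boole}
\PP(|P'(\theta)|>s|P(\theta)|)\le2d/s .
\end{equation}
Indeed, if $P\ne0$, then $|P(\theta)|$ is a constant multiple of $\prod_{j\le k}|1-a_je^{i\theta}|$ with $k\le2d$ and $|a_j|\le1$. The function $g(z)=\sum_j(1+a_jz)/(1-a_jz)$ has non-negative real part in the disc, and $\operatorname{Im}g=2P'/P$ on the circle. The real part of $g/(2s+g)$ lies in $[0,1]$, has mean $k/(2s+k)$ on the circle, and is at least $1/2$ where $|g|\ge2s$. This gives \eqref{eq:boole}.

Let $q$ be a polynomial of degree at most $d$, unchanged by scalar matrices in the unitary case, so that its gradient is traceless. The map $\theta\mapsto q(Ue^{\theta H})$ is a trigonometric polynomial of degree at most $d$. If $U$ is Haar distributed and independent of $H$, then so is $Ue^{\theta H}$ for every $\theta$. Thus \eqref{eq:boole} and Lemma \ref{lem:direction} yield
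\begin{equation}\label{eq:first}
\mu(|\nabla q|>s|q|)\le Cd/s .
\end{equation}
This extends to a finite vector $Q$ of such polynomials by the projection argument of \cite{KM}. Let $g$ be a standard Gaussian vector. At each point of $G$, the inequality $|\nabla\langle Q,g\rangle|\ge|\nabla Q|/2$ has probability at least $3/16$ by Paley--Zygmund, while $|\langle Q,g\rangle|>4|Q|$ has probability at most $1/16$. Applying \eqref{eq:first} to $\langle Q,g\rangle$ and averaging over $g$ gives $\mu(|\nabla Q|>s|Q|)\le Cd/s$.

Finally take $Q=(s^{-j}\nabla^jp)_{0\le j\le k}$. Its components have degree at most $d$ and are unchanged by scalars, and $|\nabla Q|^2\ge s^2(|Q|^2-p^2)$. If $|\nabla^jp|>s^j|p|$ for some $1\le j\le k$, then $|Q|^2>2p^2$, and so $|\nabla Q|>s|Q|/\sqrt2$. This event has measure at most $Cd/s$, uniformly in $k$. Let $k\to\infty$.
\end{proof}

\paragraph{Growth of polynomials.}
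Along a geodesic, a polynomial is an exponential sum, so Taylor's formula gives only exponential bounds. The next lemma restores polynomial growth. We write $B(U,r)$ for the closed geodesic ball.

\begin{lemma}\label{lem:doubling}
If $p$ has degree at most $d$, then for all $U\in G$ and $0<r'\le r$,
\[
\sup_{B(U,r)}|p|\le(2r/r')^{2d}\sup_{B(U,r')}|p| .
\]
\end{lemma}

\begin{proof}
A point of $B(U,r)$ has the form $Ue^X$, with $X$ as in \eqref{eq:torus}, $|X|\le r$ and all $|\theta_j|\le\pi$. For $u\in[-1,1]$ put $\varphi_j=2\arcsin(u\sin(\theta_j/2))$. By concavity of the sine, $|\varphi_j|\le|u\theta_j|$. Let $\xi_j$ be independent signs with means
\[
\beta_j=\frac{\cos(\theta_j/2)}{\cos(\varphi_j/2)}\in[0,1],
\]
where $0/0=1$, and define
\[
g(u)=\EE\,p\Big(UV\exp\Big(\sum_j\xi_j\varphi_jE_j\Big)V^{-1}\Big).
\]
Then $g(1)=p(Ue^X)$, and $|g(u)|\le\sup_{B(U,r')}|p|$ for $|u|\le r'/r$.

We claim that $g$ is a polynomial of degree at most $2d$. The quantity under the expectation is a linear combination, with coefficients independent of $u$, of the products $\prod_je^{ik_j\xi_j\varphi_j}$ with $\sum_j|k_j|\le d$. Moreover,
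\[
\EE e^{ik\xi_j\varphi_j}=\cos k\varphi_j+i\beta_j\sin k\varphi_j,\qquad\cos\varphi_j=1-2u^2\sin^2(\theta_j/2),\qquad\beta_j\sin\varphi_j=u\sin\theta_j .
\]
Since $\cos k\varphi$ and $\sin k\varphi/\sin\varphi$ are polynomials in $\cos\varphi$ of degrees $|k|$ and $|k|-1$, this expectation is a polynomial in $u$ of degree at most $2|k|$. The claim follows by independence. Chebyshev's inequality for the growth of a polynomial outside an interval now gives $|g(1)|\le(2r/r')^{2d}\sup_{|u|\le r'/r}|g(u)|$.
\end{proof}

For an integer $d\ge1$ and $v\ge0$, set
\[
M_d(v)=(1+4v/d)^{2d}.
\]
This function is convex, equals $1$ at $0$, and satisfies $(1+4v)^2\le M_d(v)\le e^{8v}$ and $M_d(v+v')\le M_d(v)M_d(v')$.

\begin{corollary}\label{cor:growth}
Let $p$ have degree at most $d$, and suppose that $|\nabla^jp(U)|\le\alpha s^j$ for all $j\ge1$. If $\dist(U,U')\le r$, then
\[
|p(U')-p(U)|\le\alpha\big(\min\{e^{sr},M_d(sr)\}-1\big).
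\]
\end{corollary}

\begin{proof}
Taylor expansion along a geodesic gives the bound $\alpha(e^{sr}-1)$, and $e^v\le M_d(v)$ for $v\le d$. If $v=sr>d$, apply Lemma \ref{lem:doubling} to $p-p(U)$ with $r'=d/s$. This gives the bound $\alpha e^d(2v/d)^{2d}\le\alpha(4v/d)^{2d}\le\alpha(M_d(v)-1)$.
\end{proof}

\section{Elements of the smoothing method}\label{sec:wave}

\paragraph{The wave operator.}
The operators $\cC_u=\cos(u\sqrt L)$, $u\in\RR$, are contractions of $L^2(\mu)$ that fix constants and preserve invariance. They have finite propagation speed \cite{CGT}: if $f$ vanishes outside a closed set $A$, then $\cC_uf$ vanishes almost everywhere outside $\{\dist(\cdot,A)\le|u|\}$.

Call a symmetric real random variable $\zeta$ \emph{$(d,T)$-admissible} if its characteristic function vanishes outside $[-\sqrt\tau/6,\sqrt\tau/6]$ and $\EE M_d(T|\zeta|)^3\le10^4$. The associated \emph{smoothing operator} is
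\[
W=\EE\,\cC_\zeta .
\]
It is a contraction with $W1=1$. By Lemma \ref{lem:eigen}, it maps real invariant functions into $\cP_{t/4}$. We always use the polynomial representative of $Wf$, so that $Wf$ can be integrated against a singular measure. Below, $\sinc v=(\sin v)/v$.

\begin{lemma}\label{lem:time}
For $d\ge1$ and $T>0$ there is a symmetric random variable $\zeta$ with $\EE M_d(T|\zeta|)^3\le10$ whose characteristic function vanishes outside $[-B,B]$, where $B=384\,T\log(2d)$. In particular, $\zeta$ is $(d,T)$-admissible if $T\le\sqrt\tau/(2400\log(2d))$.
\end{lemma}

\begin{proof}
Let $Z$ have density proportional to $\prod_{j=1}^{3d+1}\sinc^2(v/j)$. The integral of this product over $[-1,1]$ is at least $2(1-\pi^2/36)^2>1$. For $0\le l\le3d$, bound the first $l$ factors by $(j/v)^2$, keep the next one and discard the rest. This gives
\[
\EE Z^{2l}\le\pi(l+1)\,l!^2\le\pi(2l)! .
\]
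By Cauchy--Schwarz, $\EE|Z|^j\le5\,j!$ for all $j\le6d$. Put $\zeta=Z/(48T)$. Then
\[
\EE M_d(T|\zeta|)^3\le\sum_{j\le6d}\frac{\EE|Z|^j}{2^jj!}\le10 .
\]
The characteristic function of $Z$ vanishes beyond $2\sum_{j\le3d+1}1/j\le8\log(2d)$.
\end{proof}

\paragraph{Mass on the wrong side.}
If $p$ is negative and varies slowly on a set $A$, then the polynomial $W\one_A$ is small on $\{p\ge0\}$. The next result says that this remains true under every design.

\begin{proposition}\label{prop:leak}
Let $p\in\cP_d$ be non-constant, with $d\le t/4$, and let $W$ come from a $(d,T)$-admissible variable $\zeta$. Let $0<\delta\le1$, and let $A\subset\{p<0,\ \sigma_p\le\delta T\}$ be an invariant Borel set. Then every $(t,\eta)$-design $\nu$ satisfies
\[
\big\|\one_{\{p\ge0\}}W\one_A\big\|_\nu\le C\delta^2\mu(A)^{1/2}.
\]
\end{proposition}

\begin{proof}
For $k\in\ZZ$ put
\[
a_k=(1+\delta)^k,\qquad A_k=A\cap\{a_k\le-p<a_{k+1}\},\qquad w_k=W\one_{A_k},\qquad q_k=1+p/a_k .
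\]
Only finitely many $A_k$ are non-empty. At a point where $p>0$, write $v_k=p/a_k$. Then
\[
\sum_k\frac{(q_k^2-1)^2}{q_k^6}\le4\sum_k\min\{v_k,1/v_k\}\le\frac{16}\delta ,
\]
and the left-hand side vanishes where $p=0$. Since $W\one_A=\sum_kq_k^2w_k-\sum_k(q_k^2-1)w_k$, Cauchy--Schwarz gives
\[
\one_{\{p\ge0\}}|W\one_A|\le\Big|\sum_kq_k^2w_k\Big|+4\delta^{-1/2}\Big(\sum_k(q_k^3w_k)^2\Big)^{1/2}.
\]
The polynomials $q_k^2w_k$ and $q_k^3w_k$ belong to $\cP_t$. By \eqref{eq:design}, it therefore suffices to prove the Haar estimates
\begin{equation}\label{eq:haar}
\Big\|\sum_kq_k^2w_k\Big\|\le C\delta^2\mu(A)^{1/2},\qquad\Big(\sum_k\|q_k^3w_k\|^2\Big)^{1/2}\le C\delta^3\mu(A)^{1/2}.
\end{equation}

Fix $u\in\RR$ and put $\Phi=M_d(T|u|)$. The function $\cC_u\one_{A_k}$ is supported in $F_k=\{\dist(\cdot,\overline{A_k})\le|u|\}$. On $\overline{A_k}$ we have $a_k\le-p\le a_{k+1}$ and $\sigma_p\le\delta T$. Corollary \ref{cor:growth} and the convexity of $M_d$ show that, on $F_k$,
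\[
|q_k|\le\delta+(1+\delta)\big(M_d(\delta T|u|)-1\big)\le2\delta\Phi .
\]
If $F_k$ meets $F_l$ with $k<l$, the exponential bound in Corollary \ref{cor:growth} gives $a_l\le a_{k+1}e^{2\delta T|u|}$, whence $l-k\le1+4T|u|$. Each point thus lies in at most $2\Phi$ of the sets $F_k$. Since $\|\cC_u\one_{A_k}\|^2\le\mu(A_k)$, we obtain
\[
\Big\|\sum_kq_k^2\,\cC_u\one_{A_k}\Big\|^2\le2\Phi(2\delta\Phi)^4\mu(A),\qquad\sum_k\|q_k^3\,\cC_u\one_{A_k}\|^2\le(2\delta\Phi)^6\mu(A).
\]
Take square roots, set $u=\zeta$ and average. Minkowski's inequality and admissibility give \eqref{eq:haar}.
\end{proof}

\paragraph{An $L^1$ inequality.}
The definition of a design controls squares. We shall also need to bound a difference of sums of squares that is small only because of cancellation. This is done by the following inequality of Marcinkiewicz--Zygmund type, in which the degree may be as large as $t/2$.

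\begin{proposition}\label{prop:MZ}
Let $Q\in\cP_{t/2}$ and $0<s\le\sqrt\tau/(2400\log(2t))$. Then every $(t,\eta)$-design $\nu$ satisfies
\[
\int|Q|\dd\nu\le C\int\sup_{j\ge0}s^{-j}|\nabla^jQ|\dd\mu .
\]
\end{proposition}

\begin{proof}
Assume $Q\ne0$, and let $\alpha=\min\{\sup_{j\ge0}s^{-j}|\nabla^jQ|,\ \sup_G|Q|\}$. This function is invariant, bounded, positive and lower semicontinuous. So finitely many of the sets $A_l=\{2^{l-1}<\alpha\le2^l\}$ partition $G$. By Corollary \ref{cor:growth},
\[
|Q(U')|\le\alpha(U)\,M_t\big(s\dist(U,U')\big)\qquad\text{for all }U,U'\in G.
\]
Let $W$ come from the $(t,s)$-admissible variable of Lemma \ref{lem:time}, and put $w_l=W\one_{A_l}$. Finite propagation speed gives $\|Q\,\cC_u\one_{A_l}\|\le2^lM_t(s|u|)\mu(A_l)^{1/2}$, and hence $\|Qw_l\|\le10\cdot2^l\mu(A_l)^{1/2}$.

We have $\sum_lw_l=1$ everywhere and $Qw_l\in\cP_t$. Expand the square of this sum and, in each term, attach $Q$ to the factor with the smaller index. With $b_l^2=2^l\mu(A_l)$, \eqref{eq:design} gives
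\[
\int|Q|\dd\nu\le2\sum_{l\le l'}\|Qw_l\|_\nu\|w_{l'}\|_\nu\le40\sum_{l\le l'}2^{(l-l')/2}b_lb_{l'}\le C\sum_lb_l^2\le C\int\alpha\dd\mu .\qedhere
\]
\end{proof}

\section{An abstract bound for the discrepancy}\label{sec:abstract}

We now convert estimates such as Proposition \ref{prop:leak} into a bound for $|\nu(S)-\mu(S)|$. If a non-empty set $A$ is contained in $S$ or in its complement, let $S^A$ denote the other one of these two sets.

\begin{theorem}\label{thm:abstract}
Let $\nu$ be a $(t,\eta)$-design, $S$ an invariant Borel set and $W$ a smoothing operator. Let $T\ge D\ge1$ and $\varepsilon=D/T$. Let $\sigma:G\to(0,\infty]$ be an invariant Borel function with $\mu(\sigma>s)\le C_0D/s$ for all $s>0$. Suppose that, for some $\kappa\ge1$,
\begin{equation}\label{eq:hyp}
\int_{S^A}(W\one_A)^2\dd\nu'\le\kappa\,\delta^4\big(\mu(A)+\varepsilon/\delta\big),\qquad\nu'\in\{\nu,\mu\},
\end{equation}
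whenever $\varepsilon\le\delta\le1$ and $A\subset\{\sigma\le\delta T\}$ is a non-empty invariant Borel set contained in $S$ or in its complement. Then
\[
|\nu(S)-\mu(S)|\le C(\sqrt\kappa\,\varepsilon+\eta).
\]
\end{theorem}

\begin{proof}
Choose $J\ge0$ with $2^J\le1/\varepsilon<2^{J+1}$. The layer of level $j$ is $\{2^{-j-1}T<\sigma\le2^{-j}T\}$ for $0\le j<J$, and $\{\sigma\le2^{-J}T\}$ for $j=J$. Split each layer into its parts inside and outside $S$, and give these the values $1$ and $0$. Add the set $\{\sigma>T\}$, with level $0$ and value $0$.

This gives a partition $(A_a)$ of $G$, with levels $j_a$ and values $f_a$. There are at most three sets on each level, and $\mu(A_a)\le2C_0\varepsilon2^{j_a}$. The polynomials $w_a=W\one_{A_a}$ sum to $1$. For $\nu'\in\{\nu,\mu\}$ they satisfy
\begin{equation}\label{eq:layers}
\|w_a\|_{\nu'}\le C(\varepsilon2^{j_a})^{1/2},\qquad\|(\one_S-f_a)w_a\|_{\nu'}\le C\sqrt\kappa\,4^{-j_a}(\varepsilon2^{j_a})^{1/2}.
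\end{equation}
The first bound follows from \eqref{eq:design}. The second follows from \eqref{eq:hyp} with $\delta=2^{-j_a}$, except for the set $\{\sigma>T\}$, where it follows from the first.

Put $f_{ab}=f_a$ if $j_a\ge j_b$, and $f_{ab}=f_b$ otherwise. Since $\one_S=\sum_{a,b}\one_Sw_aw_b$, Cauchy--Schwarz and \eqref{eq:layers} give
\[
\Big|\nu'(S)-\sum_{a,b}f_{ab}\int w_aw_b\dd\nu'\Big|\le C\sqrt\kappa\,\varepsilon\sum_{0\le i\le j}4^{-j}2^{(i+j)/2}\le C\sqrt\kappa\,\varepsilon .
\]
By \eqref{eq:design}, the double sums for $\nu'=\nu$ and $\nu'=\mu$ differ by at most $\eta(\sum_a\|w_a\|)^2\le C\eta\,\varepsilon2^J\le C\eta$.
\end{proof}

\section{Explicit bounds for polynomial statistics}

\subsection{The case of one polynomial}\label{sec:one}

\begin{theorem}\label{thm:one}
Let $\nu$ be a $(t,\eta)$-design and let $p\in\cP_d$, $d\ge1$. Then
\[
\sup_{v\in\RR}\big|\nu(p\le v)-\mu(p\le v)\big|\le C\Big(\frac{d\log(2d)}{\sqrt\tau}+\eta\Big).
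\]
\end{theorem}

\begin{proof}
We may assume that $p$ is non-constant and, after subtracting a constant, that $v=0$. Put $T=\sqrt\tau/(2400\log(2d))$. If $d>T$ or $d>t/4$, the bound is trivial for large $C$, since $\sqrt\tau\le2t$. Otherwise, take $W$ from Lemma \ref{lem:time} and apply Theorem \ref{thm:abstract} with $S=\{p>0\}$, $D=d$ and $\sigma=\sigma_p$. The tail condition on $\sigma$ is Proposition \ref{prop:freq}. As $p\ne0$ wherever $\sigma_p$ is finite, \eqref{eq:hyp} follows from Proposition \ref{prop:leak} for $p$ or $-p$, with an absolute constant $\kappa$.
\end{proof}

\subsection{Arbitrary semialgebraic sets}\label{sec:several}

For several polynomials, Proposition \ref{prop:leak} controls the smoothed indicator $w_z$ of each sign cell, and hence the sum $\sum_zw_z^2$. Condition \eqref{eq:hyp}, however, concerns $(\sum_zw_z)^2$, and there may be exponentially many cells. The difference of these two expressions is again a polynomial, and we smooth a second time, through Proposition \ref{prop:MZ}, to show that it is small under $\nu$.

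\begin{theorem}\label{thm:several}
Let $\nu$ be a $(t,\eta)$-design. Let $p_i\in\cP_{d_i}$, with $d_i\ge1$ for $i=1,\ldots,m$, and put $D=d_1+\cdots+d_m$. For every $\mathcal Z\subset\{-1,0,1\}^m$, the set $S=\{(\sgn p_1,\ldots,\sgn p_m)\in\mathcal Z\}$ satisfies
\[
|\nu(S)-\mu(S)|\le C\Big(\frac{D\log^2(2t)}{\sqrt\tau}+\eta\Big).
\]
\end{theorem}

\begin{proof}
\emph{Parameters.} We may assume that no $p_i$ is constant. Put $T=c\sqrt\tau/\log^2(2t)$, with a small absolute constant $c$. As before, we may assume $D\le T$ and $D\le t/4$. Let $\varepsilon=D/T$ and $\sigma=\max_i\sigma_{p_i}$. Proposition \ref{prop:freq} gives $\mu(\sigma>s)\le C_0D/s$.

Let $\zeta_0$ and $B=384\,T\log(2D)$ be given by Lemma \ref{lem:time} for $(D,T)$, and set
\[
I=\lceil4\log_2(2t)\rceil,\qquad h=\frac1{4IT},\qquad s_*=4\max\{B,1/h\}.
\]
Then $s_*\le CT\log(2t)$. We fix $c$ so small that $s_*\le\sqrt\tau/(2400\log(2t))$. Let $\zeta=\zeta_0+\zeta_1+\cdots+\zeta_I$, with independent summands and $\zeta_1,\ldots,\zeta_I$ uniform on $[-h,h]$. Since $T|\zeta-\zeta_0|\le1/4$, we have $\EE M_D(T|\zeta|)^3\le10e^6$. So $\zeta$ is $(D,T)$-admissible, and its smoothing operator is
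\[
W=\sinc^I(h\sqrt L)\;\EE\,\cC_{\zeta_0}.
\]

It remains to verify \eqref{eq:hyp} with an absolute constant $\kappa$. Fix $\delta$, $A$ and $\nu'$ as there, and put $s=\delta T$. No $p_i$ vanishes on $A$. For $z\in\{-1,1\}^m$, let $A_z$ be the part of $A$ on which the signs equal $z$, and set
\[
w=W\one_A,\qquad w_z=W\one_{A_z},\qquad Q=w^2-\sum_zw_z^2\in\cP_{t/2}.
\]
At a point of $S^A$, the sign vector differs from every $z$ with $A_z\ne\emptyset$. Therefore
\begin{equation}\label{eq:split}
\int_{S^A}w^2\dd\nu'\le\sum_{i=1}^m\sum_z\big\|\one_{\{z_ip_i\le0\}}w_z\big\|_{\nu'}^2+\int|Q|\dd\nu'.
\end{equation}

\emph{The diagonal terms.} Fix $i$, and split $A_z$ into the finitely many non-empty sets
\[
A_{z,l}=A_z\cap\{2^{-l-1}s<\sigma_{p_i}\le2^{-l}s\},\qquad l\ge0.
\]
Apply Proposition \ref{prop:leak} to $-z_ip_i\in\cP_D$ on $A_{z,l}$, with $2^{-l}\delta$ in place of $\delta$. Together with Cauchy--Schwarz, this gives
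\[
\big\|\one_{\{z_ip_i\le0\}}w_z\big\|_{\nu'}^2\le C\delta^4\Big(\sum_l4^{-l}\mu(A_{z,l})^{1/2}\Big)^2\le C\delta^4\sum_l4^{-l}\mu(A_{z,l}).
\]
By Proposition \ref{prop:freq}, $\sum_z\mu(A_{z,l})\le C_0d_i2^{l+1}/s$. Hence the double sum in \eqref{eq:split} is at most $C\delta^4D/s=C\delta^4\varepsilon/\delta$.

\emph{The cross terms.} Let
\[
R=\sinc^I(h\sqrt L)\;\EE\big[\one_{\{|\zeta_0|>1/(4s)\}}\cC_{\zeta_0}\big],\qquad r=R\one_A,\qquad r_z=R\one_{A_z}.
\]
Then $W-R=\EE[\one_{\{|\zeta_0|\le1/(4s)\}}\cC_\zeta]$ involves only times $|\zeta|\le1/(2s)$. Since $e^{1/2}<2$, Corollary \ref{cor:growth} shows that the sign vector equals $z$ within distance $1/(2s)$ of $\overline{A_z}$. The functions $w_z-r_z$ thus have disjoint supports, and $(w-r)^2=\sum_z(w_z-r_z)^2$. In other words,
\begin{equation}\label{eq:Q}
Q=r(2w-r)-\sum_zr_z(2w_z-r_z)\qquad\mu\text{-almost everywhere.}
\end{equation}
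As $M_D(v)^3\ge(1+4v)^6$, Markov's inequality gives $\PP(|\zeta_0|>1/(4s))\le10\delta^6$. Also $|\xi|^j|\sinc(h\xi)|^I\le h^{-j}$ for $0\le j\le I$. For such $j$ and every $f\in L^2(\mu)$, \eqref{eq:leibniz} therefore yields
\[
\|\nabla^jWf\|\le h^{-j}\|f\|,\qquad\|\nabla^jRf\|\le10\delta^6h^{-j}\|f\|.
\]
Apply the Leibniz bound in \eqref{eq:leibniz} and Cauchy--Schwarz to \eqref{eq:Q}, and use $\sum_z\mu(A_z)=\mu(A)$. We obtain
\[
\int|\nabla^jQ|\dd\mu\le C\delta^6(2/h)^j\mu(A),\qquad0\le j\le I.
\]
For $j>I$ we use the definition of $Q$ and the bound $\|\nabla^jWf\|\le B^j\|f\|$, which give
\[
\int|\nabla^jQ|\dd\mu\le2(2B)^j\mu(A).
\]
Proposition \ref{prop:MZ} now shows that
\[
\int|Q|\dd\nu'\le C\sum_{j\ge0}s_*^{-j}\int|\nabla^jQ|\dd\mu\le C(\delta^6+2^{-I})\mu(A).
\]
Finally $\delta\ge\varepsilon\ge1/T\ge1/(2t)$, so $2^{-I}\le\delta^4$. Inserting both estimates into \eqref{eq:split} proves \eqref{eq:hyp}, and Theorem \ref{thm:abstract} gives the result.
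\end{proof}

Because Theorem \ref{thm:several} is uniform in $N$ and tolerates a relative error, it passes to the Gaussian measure.

\begin{corollary}\label{cor:gauss}
Let $Y$ be a random vector in $\RR^k$ whose moments up to order $2t$ agree with those of a standard Gaussian vector $Z$. Let $p_1,\ldots,p_m$ be non-constant polynomials on $\RR^k$ whose degrees sum to $D$. Then the total variation distance between $(\sgn p_i(Y))_{i\le m}$ and $(\sgn p_i(Z))_{i\le m}$ is at most $CD\log^2(2t)/\sqrt t$.
\end{corollary}

\begin{proof}
Write the points of the unit sphere of $\RR^N$ as $(x,y)\in\RR^k\times\RR^{N-k}$, and let $\mu_N$ be the uniform measure. Define $\nu_N$ by giving $\sqrt Nx$ the law of $Y$ conditioned on $|Y|^2<N$, and by taking $y/|y|$ uniform and independent of $x$. On the sphere, a polynomial of degree at most $t$ can be written as $w=\sum_hw_h(x)h(y)$. Here $h$ runs through an orthonormal family of homogeneous harmonic polynomials of degrees $l_h\le t$, and each $w_h$ has degree at most $t$. Under either measure,
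\[
\EE w^2=\sum_h\EE\big[w_h(x)^2(1-|x|^2)^{l_h}\big].
\]
For $l\le t$, consider the Gram matrix of the monomials of degree at most $t$ in $\sqrt Nx$, with weight $(1-|x|^2)^l$. Under both measures it converges, as $N\to\infty$, to the Gaussian Gram matrix, which is positive definite. Hence $\nu_N$ is a $(t,\eta_N)$-design with $\eta_N\to0$. The law of $\sqrt Nx$ converges in total variation to that of $Y$ under $\nu_N$, and to that of $Z$ under $\mu_N$. Apply Theorem \ref{thm:several} to the polynomials $p_i(\sqrt Nx)$ and let $N\to\infty$.
\end{proof}

In particular, $O(m^2\varepsilon^{-2}\log^4(2m/\varepsilon))$ Gaussian moments determine the expectation of every Boolean function of $m$ half-spaces to within $\varepsilon$. A bound polynomial in $m$ for this class was obtained by Klivans, Stavropoulos and Vasilyan \cite{KSV}.

\subsection{Optimality and algorithms with postselection}\label{sec:lower}

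The lower bound comes from Gauss quadrature applied to one matrix entry. A design for which a single entry is far from its Haar law also appears in \cite{Hung}.

\begin{proposition}\label{prop:lower}
For all $N\ge2$ and $t,\ell\ge1$ there are a unitary $t$-design $\nu$ and a non-constant polynomial $p$ of degree at most $\ell$ in $|U_{11}|^2$ such that $\mu(p=0)=0$ and
\[
\nu(p=0)\ge\frac12\min\Big\{1,\frac{\ell}{6\sqrt{t+t^2/N}}\Big\}.
\]
The Kolmogorov distance between the two laws of $p$ is at least half of this number.
\end{proposition}

\begin{proof}
Under $\mu$, the variable $x=|U_{11}|^2$ has density $(N-1)(1-x)^{N-2}$ on $[0,1]$. It parametrizes the double cosets of $K=\UN(1)\times\UN(N-1)$. Let $\nu$ be the $K$-bi-invariant measure under which $x$ follows the Gauss quadrature of this density with $k=\lfloor t/2\rfloor+1\le t$ nodes $x_1,\ldots,x_k$. This quadrature is exact up to degree $t$.

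Average a polynomial of degree at most $2t$ over $K$ on both sides. On the rotations by an angle $\varphi$ in the first two coordinates, the average is a trigonometric polynomial of degree at most $2t$ that depends only on $x=\cos^2\varphi$. It is thus a polynomial of degree at most $t$ in $x$. Hence $\nu$ is a $t$-design.

The nodes are the zeros of the Jacobi polynomial $P(x)={}_2F_1(-k,k+N-1;1;x)=\prod_i(1-x/x_i)$, see \cite{Szego}. If $k'$ of them lie in $[0,2/N]$, then
\[
2^{k'}\le P(-2/N)\le\sum_{j\ge0}\frac1{j!^2}\Big(\frac{2k(2k+N)}N\Big)^j\le\exp\big(4\sqrt{t+t^2/N}\big).
\]
So $k'\le6\sqrt{t+t^2/N}$. Since $x$ has mean $1/N$, these $k'$ nodes carry mass at least $1/2$. Take $p=\prod(x-x_i)$, with the product over the $\min\{\ell,k'\}$ heaviest of them.
\end{proof}

\begin{remark}
The polynomial above has degree at most $2\ell$ on the group and is invariant under $\UN(1)\times\UN(N-1)$. Thus, for exact designs and $d\ge2$, Theorem \ref{thm:one} is sharp up to the factor $\log(2d)$ on the unitary group when $t\le N$, and on the projective space for all $t$ and $N$. In the same cases Theorem \ref{thm:several} is sharp up to the factor $\log^2(2t)$.
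\end{remark}

Finally, consider a quantum circuit that makes $q$ uncontrolled calls, each to $U$, $U^*$, $U^\top$ or $\overline U$, and then postselects on an event whose probability $b(U)$ is always positive. Its conditional acceptance probability is $\pi(U)=a(U)/b(U)$, where $a$ and $b$ are phase-invariant polynomials of degree at most $2q$. Without postselection, a $q$-design reproduces the mean of $\pi$ exactly. With postselection, a quadratic overhead is both sufficient and necessary, up to logarithms.

\begin{corollary}
\begin{itemize}
\item[(a)] For every such circuit and every $(t,\eta)$-design $\nu$ on $\UN(N)$, with $K$ the group of scalars,
\[
\Big|\int\pi\dd\nu-\int\pi\dd\mu\Big|\le C\Big(\frac{q\log(2q)}{\sqrt t}+\eta\Big).
\]
\item[(b)] If $q\ge2$ and $t\le N$, there are such a circuit and an exact unitary $t$-design for which the left-hand side is at least $c\min\{1,q/\sqrt t\}$.
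\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Theorem \ref{thm:one} to $\{\pi>v\}=\{a-vb>0\}$ and integrate over $v\in[0,1]$.

(b) Take $\nu$ and $p=\prod_{i\le\ell'}(|U_{11}|^2-x_i)$ from Proposition \ref{prop:lower}, with $\ell'\le\ell=\lfloor q/2\rfloor$. Fix $0<\beta<1$. Start with a register in the state $e_1$ and a qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. Round $i$ consists of four steps. First apply $U$ to the register. Then apply $\beta\,\mathrm{Id}$ if the qubit is $0$ and $e_1e_1^*-x_i\,\mathrm{Id}$ if it is $1$; this contraction can be implemented by postselection. Then apply $U^*$, and finally postselect on $e_1$.

After $\ell'$ rounds, the state of the qubit is proportional to $\beta^{\ell'}|0\rangle+p(U)|1\rangle$. Accepting on the outcome $0$ gives $\pi=\beta^{2\ell'}/(\beta^{2\ell'}+p^2)$, which tends to $\one_{\{p=0\}}$ as $\beta\to0$. The claim follows from Proposition \ref{prop:lower} by dominated convergence.
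\end{proof}

\end{document}
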